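\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\TMD}{\textsc{TM-Deletion}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\folio}{\mathsf{folio}}
\newcommand{\Sol}{\mathsf{Sol}}

\title{Hitting Topological Minors is FPT: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an $n$-vertex graph $G$, a family $\F$ of graphs with at most $h$ vertices each, and an integer $k$, \textsc{Topological Minor Deletion} asks whether at most $k$ vertices of $G$ meet every subdivision of a member of $\F$. Fomin, Lokshtanov, Panolan, Saurabh and Zehavi [STOC 2020] solved this problem in time $f(k,h)\cdot n^4$ for a computable function $f$. We give a short proof of their theorem that uses topological minor testing only as a black box. Its core is a structural statement: the union of all minimal solutions of size at most $k$ contains no large well-linked set. The algorithm uses this to improve an induced subgraph of bounded treewidth until the subgraph either has no small solution or supplies one for $G$.
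\end{abstract}

\section{Introduction}\label{sec:intro}

A vertex deletion problem asks for at most $k$ vertices whose removal places the input graph in a prescribed class. For minor-closed classes there is a very short argument that such problems are (non-uniformly) fixed parameter tractable (FPT), once the Graph Minors theorems are granted. The yes-instances again form a minor-closed class, so finitely many minor tests recognize them~\cite{FL88}.

This argument is not available for topological minors, which do not well-quasi-order graphs. Testing for a topological minor is FPT by a theorem of Grohe, Kawarabayashi, Marx and Wollan~\cite{GKMW11}, and Fomin, Lokshtanov, Panolan, Saurabh and Zehavi~\cite{FLPSZ20} proved the same for the deletion problem. The latter proof, however, reworks and strengthens the inside of the testing algorithm, and its authors remark that a black-box derivation seems hard to find. This suggests the following question.

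\begin{mdframed}
Is there a short route from testing for topological minors to hitting them?
\end{mdframed}

We give such a route. Recall that $H$ is a \emph{topological minor} of $G$ if some subgraph of $G$ is a subdivision of $H$. The problem is the following.

\begin{mdframed}
\textsc{Topological Minor Deletion} (\TMD)\hfill\textbf{Parameter:} $k+h$\\
\textbf{Input:} An $n$-vertex graph $G$, a family $\F$ of graphs with at most $h$ vertices each, and an integer $k$.\\
\textbf{Question:} Is there a set $S\subseteq V(G)$ with $|S|\le k$ such that no member of $\F$ is a topological minor of $G\setminus S$?
\end{mdframed}

\begin{theorem}[Fomin et al.~\cite{FLPSZ20}]\label{thm:main}
\TMD\ can be solved in time $f(k,h)\cdot n^4$, where $f$ is a computable function.
\end{theorem}

\noindent\textbf{Remarks to Theorem~\ref{thm:main}.}
We prove the theorem at full strength: one deterministic algorithm handles all $G$, $\F$ and $k$. The outside results we use all predate~\cite{FLPSZ20}, and none of them concerns hitting sets. They are the grid theorem and its rooted version, the irrelevant vertex theorem for \textsc{Disjoint Paths}, Courcelle's theorem, and the testing algorithm of~\cite{GKMW11}. The last is the rooted form of the case $k=0$. We use only its answers.

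\subsection{Related Work}

Golovach, Stamoulis and Thilikos~\cite{GST20} solved \TMD\ on planar graphs. For general graphs we know of two earlier proofs.

The proof of Fomin et al.~\cite{FLPSZ20} finds a vertex that is irrelevant for all deletion sets at once. In a large clique minor it does so by branching on important separators. In a large flat wall it needs an irrelevant subwall, whose construction takes up most of that paper.

The second proof is due to Schirrmacher, Siebertz, Stamoulis, Thilikos and Vigny~\cite{SSSTV24}, and achieves the better running time $f(k,h)\cdot n^3$. It derives the result from a model checking theorem for first-order logic with disjoint-paths predicates, since extended by Sau et al.~\cite{SSSSTV26}. That theorem is proved by dynamic programming over a decomposition into unbreakable parts. Parts with a large clique minor are handled by a collapse to first-order logic. The other parts require the model checking theorem for minor-free graphs~\cite{GST23b}, which again rests on an analysis of flat walls.

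\subsection{Our Methods}

Both earlier proofs separate clique minors from flat walls, and in a flat wall both have to work out where branch vertices can be moved. Our argument involves neither structure, and it never looks for a vertex that is irrelevant in $G$. It rests on Theorem~\ref{thm:structure}, which says that the vertices of small minimal solutions cannot form a large well-linked set. We have not found this statement, or the algorithm built on it, in the literature.

Several of the ideas have precedents.
\begin{itemize}
\item Theorem~\ref{thm:structure} is an analogue of the treewidth reduction theorem of Marx, O'Sullivan and Razgon~\cite{MOR13} for minimal separators. Its proof is a sunflower argument for the rank function of a tangle~\cite{RS10}.
\item The rerouting in Lemma~\ref{lem:row} follows the extremal arguments of Robertson and Seymour~\cite{RS22} and of the linkage combing lemma~\cite{GST23a}. Its final count resembles the segment trees of Adler et al.~\cite{AKKLST17}.
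\item Lemma~\ref{lem:decompose} adapts the classical treewidth approximation~\cite{RS13} to torso treewidth, a parameter studied in~\cite{HLMR24,JS24}.
\item Lemma~\ref{lem:replace} and the idea behind Lemma~\ref{lem:few} are in~\cite[Lemmas 2.4 and 2.2]{GKMW11}.
\item Solving a subinstance and enlarging it when its solution fails is the usual scheme for implicit hitting set problems~\cite{CKMV11}.
\end{itemize}

\paragraph{Organization of the paper.}
Section~\ref{sec:overview} outlines the proof and Section~\ref{sec:prelim} lists the tools. Section~\ref{sec:statements} states three results and derives Theorem~\ref{thm:main} from them. They are proved in Sections~\ref{sec:grids} to~\ref{sec:enlarge}. Section~\ref{sec:conclusion} concludes.

\section{Overview of the Proof and Techniques}\label{sec:overview}

\paragraph{The algorithm.}
We keep an induced subgraph $G[C]$ of bounded treewidth, and compute the union $D$ of its smallest solutions. If $D$ contains a large set that is well-linked in $G$, we add to $C$ just enough vertices to make that set well-linked in $G[C]$. By Theorem~\ref{thm:structure}, either the optimum grows or $D$ loses a vertex. This step needs only flow computations. If $D$ contains no such set, then $G$ is a graph of bounded treewidth containing $D$, with pieces attached along small separators. We add just enough of each piece to preserve its rooted topological minors. Then either the optimum grows or we have solved $G$.

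\paragraph{The structural theorem.}
Suppose that many minimal solutions pass through a well-linked set. Relative to a small separator, many of them form a sunflower: they have the same effect behind the separator, and their remaining parts lie in disjoint petals. The part of one solution behind the separator is not itself a solution, so it misses some forbidden subdivision. We reroute this subdivision, \emph{keeping its branch vertices fixed}, so that it avoids a whole petal. This contradicts the solution belonging to that petal. Since no branch vertex moves, the rerouting is purely a statement about disjoint paths.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $\tw(G)$ for the treewidth of $G$, and $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$. Fix $\F$ and $h\ge1$; we may assume that no two members of $\F$ are isomorphic. A set $S$, of any size, is a \emph{solution} for $G$ if no member of $\F$ is a topological minor of $G\setminus S$. Vertices of $S$ outside $G$ are ignored. \emph{Minimal} refers to inclusion. A quantity is \emph{bounded} if it is at most a computable function of the parameters at hand, and $\OO^*(\cdot)$ hides bounded factors.

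\subsection{Separations, Tangles and Grids}

A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. The \emph{join} of $(A,B)$ and $(A',B')$ is the separation $(A\cup A',B\cap B')$, and their \emph{meet} is $(A\cap A',B\cup B')$. The orders of the join and the meet add up to $|A\cap B|+|A'\cap B'|$.

\begin{definition}[\textbf{Well-linked set}]
A set $X\subseteq V(G)$ is \emph{well-linked} in $G$ if every separation $(A,B)$ satisfies $\min\{|A\cap X|,|B\cap X|\}\le 2|A\cap B|$.
\end{definition}

The factor $2$ is for convenience. By Menger's theorem, $X$ is well-linked if and only if for all $X_1,X_2\subseteq X$ there are $\lceil\min\{|X_1|,|X_2|\}/2\rceil$ disjoint $X_1$--$X_2$ paths. Throughout, a path may consist of a single vertex.

The \emph{torso} of $Y\subseteq V(G)$ is obtained from $G[Y]$ by turning $N(U)$ into a clique for every component $U$ of $G\setminus Y$.

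A \emph{tangle of order $\theta$} is a set $\T$ of separations of order less than $\theta$ that contains $(A,B)$ or $(B,A)$ for each such separation, and has no three members $(A_i,B_i)$ with $G[A_1]\cup G[A_2]\cup G[A_3]=G$. A set $Z$ is \emph{free} in $\T$ if no $(A,B)\in\T$ of order less than $|Z|$ has $Z\subseteq A$.

A \emph{$g$-grid model} is a family $(B_{i,j})_{1\le i,j\le g}$ of disjoint nonempty connected vertex sets, the \emph{branch sets}, with an edge between $B_{i,j}$ and $B_{i',j'}$ whenever $|i-i'|+|j-j'|=1$. Its \emph{first row} is $B_{1,1},\dots,B_{1,g}$. For $g\ge2$, a graph with a $g$-grid model has treewidth at least $g$. A $gm$-grid model splits into \emph{blocks} that are $m$-grid models, and the unions of the blocks form a $g$-grid model.

\begin{proposition}[\cite{RS5}]\label{prop:grid}
There is a computable function $\gamma$ such that every graph of treewidth at least $\gamma(g)$ has a $g$-grid model.
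\end{proposition}

\begin{proposition}[{\cite[1.2]{MSW17}}]\label{prop:rooted}
There is a computable nondecreasing function $\kappa$ with the following property. If $Z\neq\emptyset$ is free in a tangle of $G$ of order at least $\kappa(|Z|)$, then $G$ has a $|Z|$-grid model in which every branch set of the first row contains a vertex of $Z$.
\end{proposition}

The proof in~\cite{MSW17} takes $\kappa$ from the tangle form of the grid theorem, so $\kappa$ is indeed computable.

\subsection{Linkages}

\begin{definition}[\textbf{Linkage, essential vertex}]
A \emph{linkage} is a subgraph whose components are paths. Its \emph{pattern} is the set of the pairs of ends of these paths. A linkage with pattern $\pi$ is a \emph{$\pi$-linkage}. If $G$ has a $\pi$-linkage, then a vertex is \emph{$\pi$-essential} in $G$ if it lies on every $\pi$-linkage of $G$.
\end{definition}

The next proposition is the irrelevant vertex theorem for \textsc{Disjoint Paths}, a form of the Unique Linkage Theorem. See~\cite{KW10} for a shorter proof and~\cite{CGKTW26} for the bound $w(p)=2^{\mathrm{poly}(p)}$.

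\begin{proposition}[\cite{RS13,RS21,RS22}]\label{prop:irrelevant}
There is a computable function $w$ with the following property. If $|\pi|\le p$ and $G$ has both a $\pi$-linkage and a $w(p)$-grid model, then some vertex of $G$ is not $\pi$-essential.
\end{proposition}

Subdivisions with fixed branch vertices reduce to linkages as follows.

\begin{observation}\label{obs:subdivision}
Let $M\subseteq G$ be a subdivision of a graph $J$. Deleting from $M$ all edges at branch vertices leaves a linkage with at most $|V(J)|^2$ paths; call its pattern the \emph{pattern of $M$}. Adding the deleted edges to any linkage $L$ of $G$ with this pattern gives a subdivision of $J$ with vertex set $V(L)$ and with the same branch vertices as $M$.
\end{observation}

\subsection{Folios and Algorithmic Tools}

\begin{definition}[\textbf{Folio}]
For $Z\subseteq V(G)$, let $\folio(G,Z)$ be the set of all graphs $J$ with $Z\subseteq V(J)$ and $|V(J)|\le|Z|+h$ such that $G$ contains a subdivision of $J$ in which each vertex of $Z$ represents itself. The graphs $J$ are taken up to isomorphisms that fix $Z$ pointwise.
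\end{definition}

The size of a folio, and the number of possible folios on a given set $Z$, are bounded in terms of $|Z|$ and $h$.

\begin{proposition}[{\cite[Theorem 3.1]{GKMW11}}]\label{prop:folio}
One can compute $\folio(G,Z)$ in time $g(|Z|,h)\cdot n^3$, for a computable function $g$.
\end{proposition}

\begin{lemma}\label{lem:replace}
Let $G_1,G_2,K$ be graphs with $V(G_1)\cap V(K)=V(G_2)\cap V(K)=Z$ and $\folio(G_1,Z)=\folio(G_2,Z)$. Then a set $S\subseteq V(K)$ is a solution for $G_1\cup K$ if and only if it is one for $G_2\cup K$.
\end{lemma}

\begin{proof}
Let $M$ be a subdivision of $H\in\F$ in $(G_1\cup K)\setminus S$, and treat the vertices of $Z\cap V(M)$ as additional branch vertices. Each path of $M$ between consecutive branch vertices now lies in $G_1$ or in $K$. The paths in $G_1$, together with $Z$ and the branch vertices in $G_1$, form a subdivision of some $J\in\folio(G_1,Z)$. Replace it by a subdivision of $J$ in $G_2$, and discard the vertices of $Z\setminus V(M)$, which are isolated in $J$. The result is a subdivision of $H$ in $(G_2\cup K)\setminus S$. The converse is symmetric.
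\end{proof}

\begin{proposition}[\cite{Bod96,Cou90}]\label{prop:courcelle}
Given a graph $G$, a monadic second-order (MSO) formula $\varphi(\bar x)$ and a tuple $\bar v$ of vertices, one can decide whether $G\models\varphi(\bar v)$ in time $g(|\varphi|,\tw(G))\cdot n$, for a computable function $g$.
\end{proposition}

It is standard that ``$S$ is a solution'' is expressed by an MSO formula computable from $\F$.

\section{Statements of Main Theorems}\label{sec:statements}

Let $R_k(G)$ be the union of all minimal solutions for $G$ of size at most $k$.

\begin{theorem}\label{thm:structure}
There is a computable function $q(k,h)$ such that, for every graph $G$, no subset of $R_k(G)$ of size $q(k,h)$ is well-linked in $G$.
\end{theorem}

The next lemma turns the absence of well-linked sets into a decomposition. In particular, it shows that $R_k(G)$ lies in a set whose torso has bounded treewidth.

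\begin{lemma}\label{lem:decompose}
Given $G$, a set $D\subseteq V(G)$ and an integer $q\ge1$, one can find in time $2^{\OO(q)}n^3$ either a well-linked set $X\subseteq D$ of size $q$, or a set $Y\supseteq D$ whose torso has treewidth less than $2q$.
\end{lemma}

\begin{theorem}\label{thm:enlarge}
There is an algorithm that takes $G$, sets $D\subseteq C\subseteq V(G)$ and an integer $q\ge1$ with $\tw(G[C])<2q$. It returns a set $C'\supseteq C$ such that $\tw(G[C'])$ is bounded in terms of $q$ and $h$, with one of two outcomes.
\begin{itemize}
\item[(a)] Some subset of $D$ of size $q$ is well-linked in $G[C']$. The running time is $\OO^*(n^3)$.
\item[(b)] Every subset of $D$ that is a solution for $G[C']$ is a solution for $G$. The running time is $\OO^*(n^4)$.
\end{itemize}
\end{theorem}

We now derive the main result from these three statements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
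Let $q=q(k+1,h)$. For $C\subseteq V(G)$, let $\Sol(C)$ be the family of all sets $S\subseteq V(G)$ of size at most $k$ that are solutions for $G[C]$. This family can only shrink when $C$ grows. If it is nonempty, let $\tau(C)$ be the least size of a member, and let $D(C)$ be the union of the members of that size. Note that $D(C)\subseteq R_{k+1}(G[C])\subseteq C$.

\paragraph{Algorithm.}
Start with $C=\emptyset$ and repeat the following round.
\begin{description}
\item[Step 1.] While some vertex of $C$ lies outside $R_{k+1}(G[C])$, remove one such vertex from $C$.
\item[Step 2.] If $\Sol(C)$ is empty, answer no. Otherwise choose a smallest $S\in\Sol(C)$, and answer yes if $S$ is a solution for $G$.
\item[Step 3.] Apply Theorem~\ref{thm:enlarge} with $D=D(C)$, and replace $C$ by $C'$.
\end{description}

\paragraph{Analysis.}
Any answer given is correct, since a solution for $G$ is a solution for $G[C]$.

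Step 1 does not change $\Sol(C)$. Indeed, let $v\in C\setminus R_{k+1}(G[C])$ and $S\in\Sol(C\setminus\{v\})$. Then $S\cup\{v\}$ contains a minimal solution for $G[C]$. That solution avoids $v$, so $S\in\Sol(C)$.

After Step 1 we have $C=R_{k+1}(G[C])$. Theorem~\ref{thm:structure} and Lemma~\ref{lem:decompose}, applied to $G[C]$ with $D=C$, give $\tw(G[C])<2q$. So Step 3 is applicable, and $G[C]$ has bounded treewidth at all times. Step 1 and the computation of $S$ and $D(C)$ therefore amount to $\OO^*(n^2)$ calls to Proposition~\ref{prop:courcelle}. Testing $S$ in $G$ is one call to Proposition~\ref{prop:folio}. Hence a round takes time $\OO^*(n^3)$, or $\OO^*(n^4)$ if it has outcome~(b).

It remains to count the rounds. Consider an execution of Step 3. If $\Sol(C')$ is empty, the next round is the last. Otherwise $\tau(C)\le\tau(C')\le k$. Suppose that $\tau(C')=\tau(C)$. Then every smallest member of $\Sol(C')$ is a smallest member of $\Sol(C)$, so $D(C')\subseteq D(C)$.
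\begin{itemize}
\item In outcome (a) this inclusion is strict, by Theorem~\ref{thm:structure} applied to $G[C']$.
\item In outcome (b) the set $S$ chosen in the next round lies in $D(C)$. It is therefore a solution for $G$, and that round is the last.
\end{itemize}
Thus outcome (a) occurs at most $(k+1)(n+1)$ times and outcome (b) at most $k+1$ times. The total running time is $\OO^*(n^4)$.
\end{proof}

\section{Linkages in a Large Grid}\label{sec:grids}

The goal of this section is Lemma~\ref{lem:free}, which reroutes a linkage away from almost all of a free set. Fix $p\ge1$ and a pattern $\pi$ with $|\pi|\le p$, and put
\[
w=w(p),\qquad m=(2p)^{w+1}+1,\qquad c=c(p)=2wm.
\]
In this section \emph{linkage} means $\pi$-linkage, \emph{essential} means $\pi$-essential, and $G$ is a graph that has a linkage.

\begin{observation}\label{obs:minor}
Let $G'$ be a subgraph of $G$ that has a linkage, or let $G'$ arise from $G$ by contracting a nonessential vertex $v$ into a neighbor. Then $G'$ has a linkage, and every essential vertex of $G$ is essential in $G'$.
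\end{observation}

\begin{proof}
The first case is clear. In the second, $G'$ contains $G\setminus v$, and every linkage of $G'$ gives a linkage of $G$ that uses no additional vertex except possibly $v$.
\end{proof}

\begin{lemma}\label{lem:cell}
Every $w$-grid model in $G$ has a branch set with no essential vertex.
\end{lemma}

\begin{proof}
Take a counterexample with the fewest vertices. By Proposition~\ref{prop:irrelevant} it has a nonessential vertex $v$. If $v$ lies in no branch set, delete it. Otherwise its branch set also contains an essential vertex, so we can contract $v$ into a neighbor in that set. By Observation~\ref{obs:minor} we obtain a smaller counterexample.
\end{proof}

\begin{lemma}\label{lem:avoid}
Every $2w$-grid model in $G$ has a branch set that some linkage avoids.
\end{lemma}

\begin{proof}
For $1\le i,j\le w$ let $P_{i,j}=B_{2i,2j}$ and $U_{i,j}=B_{2i-1,2j-1}\cup B_{2i-1,2j}\cup B_{2i,2j-1}$. The sets $U_{i,j}$ form a $w$-grid model. As long as possible, delete a vertex of some $P_{i,j}$ that is nonessential in the current graph and whose deletion leaves $U_{i,j}\cup P_{i,j}$ connected. A linkage always remains, so we are done if some $P_{i,j}$ disappears.

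Suppose that none does. A remaining vertex of $P_{i,j}$ farthest from $U_{i,j}$, with distance measured inside $U_{i,j}\cup P_{i,j}$, can be deleted without disconnecting this set. So it is essential. Then the remaining sets $U_{i,j}\cup P_{i,j}$ contradict Lemma~\ref{lem:cell}.
\end{proof}

The next lemma shows that essential vertices cannot even fill the first row.

\begin{lemma}\label{lem:row}
Every $c$-grid model in $G$ has a branch set in its first row with no essential vertex.
\end{lemma}

\begin{proof}
Suppose that every branch set of the first row contains an essential vertex.

\paragraph{Isolating a grid.}
Split the model into blocks of side $m$. By Lemma~\ref{lem:avoid} some linkage $L_0$ avoids a whole block, and this block cannot meet the first row. Contract its branch sets to obtain an $m\times m$ grid $\Gamma$ disjoint from $L_0$, with first row $y_1,\dots,y_m$. Through the branch sets above $y_i$, choose a path $P_i$ from $y_i$ to an essential vertex. Keep only the subgraph $L_0\cup\Gamma\cup P_1\cup\dots\cup P_m$. While the neighbor of some $y_i$ on $P_i$ is nonessential, contract this neighbor into the next vertex of $P_i$.

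By Observation~\ref{obs:minor}, we may thus assume that $G$ consists of $\Gamma$, a graph $K$ disjoint from $\Gamma$ that contains all ends of $\pi$, and edges $x_1y_1,\dots,x_my_m$, where $x_1,\dots,x_m\in V(K)$ are distinct and essential.

\paragraph{Replacing the grid by arcs.}
Place $x_i$ at the point $(i,0)$ of the plane. An \emph{arc} is a new edge $x_ix_j$ with $i<j$, drawn as a semicircle in the upper half-plane. Its \emph{length} is $j-i$. A set $F$ of arcs is \emph{noncrossing} if it has no two arcs $x_ix_j$ and $x_{i'}x_{j'}$ with $i<i'<j<j'$. We write $K+F$ for $K$ with these edges added.

A linkage of $G$ passes through $\Gamma$ along disjoint paths between vertices of the first row. By planarity, $K+F$ therefore has a linkage for some noncrossing $F$. Conversely, let $F$ be noncrossing, and route each arc $x_ix_j$ through $\Gamma$ along column $i$, row $j-i$ and column $j$. Two arcs without a common end are nested or side by side, so their routes are disjoint. Hence a linkage of $K+F$ gives a linkage of $G$ that uses no additional vertex of $K$. As the $x_i$ are essential,
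\begin{equation}\label{eq:all}
\text{for noncrossing $F$, every linkage of $K+F$ contains all of $x_1,\dots,x_m$.}
\end{equation}

Fix a noncrossing set $F$ of minimum total length such that $K+F$ has a linkage $L$. Then $L$ uses every arc of $F$. Call the open segments between consecutive points $x_i,x_{i+1}$ \emph{gaps}. The total length of $F$ is the sum, over all gaps, of the number of arcs above the gap.

\begin{claim}\label{clm:depth}
Every gap lies below fewer than $w$ arcs of $F$.
\end{claim}

\begin{proof}
Suppose that a gap lies below $d\ge w$ arcs. Draw $w$ vertical lines through it. Subdivide the $d$ arcs where they cross these lines, and on each line join consecutive crossing points by vertical edges. The drawing in the half-plane still has no crossings. The subdivided $L$ and the vertical edges form a graph that contains a $d\times w$ grid. By Proposition~\ref{prop:irrelevant}, this graph has a linkage $L'$ that misses a vertex. So $L'$ differs from the subdivided $L$, and must use a vertical edge.

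Cut the part of $L'$ drawn in the half-plane at the points $x_i$. The pieces are internally disjoint curves. Their pairs of ends therefore form a noncrossing set $F'$, and $K+F'$ has a linkage. An arc of $F'$ above a gap comes from a curve that meets every vertical line through that gap.

For any other gap, such a line meets the drawing in one point for each arc of $F$ above the gap. So $F'$ has no more arcs above that gap than $F$ has. For our gap, take a line that carries a vertical edge of $L'$. Every curve meeting this line contains one of its $d$ vertices, and one curve contains two of them. So $F'$ has at most $d-1$ arcs above our gap. Thus $F'$ is shorter than $F$, a contradiction.
\end{proof}

\paragraph{Counting.}
The arcs of $F$ cut the upper half-plane into regions. No region has on its boundary three points $x_i$ from the same path of $L$. Otherwise we could add an arc between the first and the last of them along the path, keep the set of arcs noncrossing, and bypass the middle one, contrary to~\eqref{eq:all}. Since all the $x_i$ lie on $L$, every region has at most $2p$ of them on its boundary.

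Make the region just below an arc a child of the region just above it. This defines a rooted tree, of depth less than $w$ by Claim~\ref{clm:depth}. The arcs leading to the children of a region have distinct left ends on its boundary, so each region has at most $2p$ children. There are thus at most $(2p)^w$ regions. Every $x_i$ is on the boundary of one of them, so $m\le(2p)^{w+1}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:free}
If $Z$ is free in a tangle of $G$ of order at least $\kappa(|Z|)$, then some linkage of $G$ has at most $c$ vertices in $Z$.
\end{lemma}

\begin{proof}
Choose a linkage $L$ for which $Z'=V(L)\cap Z$ is minimal, and suppose that $|Z'|>c$. All vertices of $Z'$ are essential in $G'=G\setminus(Z\setminus Z')$. Take the model given by Proposition~\ref{prop:rooted}. Each branch set of its first row contains exactly one vertex of $Z$, and the other branch sets contain none. So rows $2,\dots,c+1$ survive in $G'$, as do the branch sets that meet $Z'$. Merge each of the latter into the branch set below it. Then, within rows $2,\dots,c+1$, merge consecutive columns into $c$ groups that each meet $Z'$. The resulting $c$-grid model in $G'$ contradicts Lemma~\ref{lem:row}.
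\end{proof}

\section{Minimal Solutions are not Well-Linked: Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

As $R_0(G)=\emptyset$, we may assume that $k\ge1$. We first fix the constants. Let $p=h^2+k$ and $c=c(p)$. Let $\phi$ be a computable nondecreasing function such that, on any set of size $s$, there are at most $\phi(s)$ ways to choose a subset and a possible folio on that subset. Put
\[
b(s)=2s+\phi(s)(p+2c+s)+1,\qquad a_k=0,\qquad a_{j-1}=a_j+b(ka_j)\quad(j=k,\dots,0).
\]
Finally, let $a=a_{-1}$, $\theta=\max\{2ka+1,\kappa(ka)\}$ and $q(k,h)=6\theta$.

Suppose that $X\subseteq R_k(G)$ is well-linked and $|X|=6\theta$. For each $x\in X$ fix a minimal solution $S_x\ni x$ of size at most $k$.

\subsection{The Tangle}

Let $\T$ consist of the separations $(A,B)$ of order less than $\theta$ with $|A\cap X|<2\theta$. Since $X$ is well-linked and three such sets $A$ cannot cover $X$, this is a tangle of order $\theta$. Moreover,
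\begin{equation}\label{eq:small}
|A\cap X|\le2|A\cap B|\qquad\text{for all }(A,B)\in\T.
\end{equation}
If two members of $\T$ have order at most $ka$, then their join and meet have order less than $\theta$. Both then belong to $\T$, because the second side of each contains more than $2\theta$ vertices of $X$. We will only take joins and meets of members of order at most $ka$.

For $I\subseteq X$ with $|I|\le a$, put $S_I=\bigcup_{x\in I}S_x$. A \emph{cover} of $I$ is a separation $(A,B)\in\T$ with $S_I\subseteq A$. Let $r(I)$ be the minimum order of a cover of $I$. The function $r$ is monotone, and the cover $(S_I,V(G))$ shows that $r(I)\le k|I|$.

\subsection{Finding a Sunflower}

Let $j\ge0$ be the least integer for which some $I_0\subseteq X$ with $|I_0|\le a_j$ satisfies
\[
r(I_0\cup\{x\})\le r(I_0)+j\qquad\text{for all }x\in X.
\]
The choice $j=k$ and $I_0=\emptyset$ qualifies, so $j\le k$. Put $s=r(I_0)\le ka_j$. Let $(A_0,B_0)$ be a cover of $I_0$ of order $s$ with $A_0$ maximal. For each $x\in X$, let $(A_x,B_x)$ be a cover of $I_0\cup\{x\}$ of order at most $s+j$. The meet of two covers of $I_0$ is again a cover of $I_0$, so it has order at least $s$. Consequently,
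\begin{equation}\label{eq:join}
\text{joining a cover of $I_0$ with $(A_x,B_x)$ raises its order by at most $j$.}
\end{equation}

\begin{claim}\label{clm:tight}
There is a set $I\subseteq X\setminus I_0$ of size $b(ka_j)$ with $r(I_0\cup I)=s+j|I|$.
\end{claim}

\begin{proof}
Take a maximal $I\subseteq X\setminus I_0$ that satisfies the equation and has size at most $b(ka_j)$; the empty set is a candidate. Suppose that $|I|<b(ka_j)$. By~\eqref{eq:join}, adding a new element of $X$ to $I_0\cup I$ raises $r$ by at most $j$. By maximality, it never raises $r$ by exactly $j$. As $|X|>a$, new elements exist, so $j\ge1$. But then $I_0\cup I$, which has size at most $a_{j-1}$, contradicts the choice of $j$.
\end{proof}

Fix such a set $I$, and let $(A,B)$ be the join of all $(A_x,B_x)$ with $x\in I$. Put
\[
Z=A\cap B,\qquad Z_0=A_0\cap B_0,\qquad P_x=A_x\setminus A_0\quad(x\in I).
\]
The sets $P_x$ are the petals. Note that $S_x\setminus A_0\subseteq P_x$.

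\begin{claim}\label{clm:petals}
The following hold.
\begin{itemize}
\item[(i)] $Z$ is free in $\T$, and $|Z|\le ka$.
\item[(ii)] The sets $P_x$ with $x\in I$ are pairwise disjoint.
\item[(iii)] Each set $P_x\setminus Z$ is a union of components of $G\setminus(Z\cup Z_0)$.
\end{itemize}
\end{claim}

\begin{proof}
(i) By~\eqref{eq:join} we have $|Z|\le s+j|I|\le ka$. So by Claim~\ref{clm:tight}, $(A,B)$ is a cover of $I_0\cup I$ of minimum order. Suppose that $(A',B')\in\T$ has $Z\subseteq A'$ and order less than $|Z|$. Then $(A\cup A')\cap B\cap B'\subseteq A'\cap B'$, so the join of $(A,B)$ and $(A',B')$ is a cover of smaller order. This is impossible.

(ii) Let $x,y\in I$ be distinct. The join of $(A_x,B_x)$ and $(A_y,B_y)$ has order at least $s+2j$, since the remaining $|I|-2$ joins lead to order $s+j|I|$ and add at most $j$ each. Their meet is therefore a cover of $I_0$ of order $s$. The join of this cover with $(A_0,B_0)$ also has order $s$, because their meet has order at least $s$. The maximality of $A_0$ gives $A_x\cap A_y\subseteq A_0$.

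(iii) Let $v\in P_x\setminus Z$. Then $v\notin B$, so $v\in A_y\setminus B_y$ for some $y\in I$, and $y=x$ by (ii). Hence all neighbors of $v$ lie in $A_x\subseteq P_x\cup A_0$. As $v\notin A_0$, those in $A_0$ lie in $Z_0$.
\end{proof}

\subsection{Avoiding a Petal}

By~\eqref{eq:small}, at most $2s$ elements of $I$ lie in $A_0$. The definition of $b$ and the pigeonhole principle give a set $I'\subseteq I\setminus A_0$ with $|I'|>p+2c+s$ such that
\[
Z_0\setminus S_x\qquad\text{and}\qquad\folio(G[A_0]\setminus S_x,\;Z_0\setminus S_x)
\]
are the same for all $x\in I'$.

Fix $y\in I'$ and let $S=S_y\cap A_0$. Since $y\notin A_0$, this is a proper subset of the minimal solution $S_y$. So $G\setminus S$ contains a subdivision $M$ of some $H\in\F$. Let $\pi$ be the pattern of $M$, extended by a one-vertex path for each vertex of $S$. Then $|\pi|\le p$. By Lemma~\ref{lem:free} and Claim~\ref{clm:petals}(i), $G$ has a $\pi$-linkage $L$ with at most $c$ vertices in $Z$. By Observation~\ref{obs:subdivision}, $V(L)\setminus S$ is the vertex set of a subdivision $M'$ of $H$.

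The graph $L\setminus(Z\cup Z_0)$ consists of at most $p+c+s$ paths. By Claim~\ref{clm:petals}, each of these paths meets at most one petal, and so does each vertex of $V(L)\cap Z$. No petal meets $Z_0$. Hence $L$ meets at most $p+2c+s$ petals, and it avoids $P_x$ for some $x\in I'$.

Thus $M'$ avoids both $S_y\cap A_0$ and $S_x\setminus A_0$. As $S_x\cap Z_0=S_y\cap Z_0$, it is a subgraph of
\[
(G[A_0]\setminus S_y)\cup(G[B_0]\setminus S_x).
\]
By Lemma~\ref{lem:replace}, a member of $\F$ is then also a topological minor of
\[
(G[A_0]\setminus S_x)\cup(G[B_0]\setminus S_x)=G\setminus S_x.
\]
This contradicts the fact that $S_x$ is a solution, and proves Theorem~\ref{thm:structure}.\qed

\section{Enlarging the Subgraph: Proof of Theorem~\ref{thm:enlarge}}\label{sec:enlarge}

We begin with the decomposition lemma.

\begin{proof}[Proof of Lemma~\ref{lem:decompose}]
We grow a set $Y$, initially empty, with two invariants. The torso of $Y$ has treewidth less than $2q$, and $|N(U)|<q$ for every component $U$ of $G\setminus Y$ that meets $D$. If no component meets $D$, we output $Y$.

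Otherwise take such a component $U$ and a vertex $d\in U\cap D$. Put $W=N(U)\cup\{d\}$ and $G_U=G[U\cup N(U)]$, so that $|W|\le q$. Using $2^{\OO(q)}$ flow computations, search for a set $Z\subseteq V(G_U)$ with $|Z|<q$ of one of two kinds:
\begin{itemize}
\item[(i)] $Z$ meets every $W$--$(U\cap D)$ path in $G_U$;
\item[(ii)] $Z=A\cap B$ for a separation $(A,B)$ of $G_U$ with $|Z|<\min\{|A\cap W|,|B\cap W|\}$.
\end{itemize}

If we find one, we add $Z\cup\{d\}$ to $Y$. The new components lie in $U$ and have all their neighbors in $W\cup Z$. A tree decomposition of the old torso has a bag containing the clique $N(U)$, and attaching the bag $W\cup Z$ to it preserves the first invariant. Now consider a new component that meets $D$. In case (i) its neighbors lie in $Z$. In case (ii) it lies in $A\setminus B$, say, so its neighbors lie in $Z\cup(W\setminus B)$, a set of size less than $|W|$. So the second invariant is preserved too. Since $Y$ grows, there are at most $n$ iterations, each taking time $2^{\OO(q)}n^2$.

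Suppose that there is no such $Z$. Then $|W|=q$, as otherwise $W$ would be of kind (i). By Menger's theorem there are $q$ disjoint $W$--$(U\cap D)$ paths. We output the set $X$ of their ends in $U\cap D$. To see that $X$ is well-linked, let $(A,B)$ be a separation of $G$ of order $s$. Its restriction to $G_U$ does not give a set of kind (ii), so we may assume that $|A\cap W|\le s$. Each of our paths that ends in $A\cap X$ either meets $A\cap B$ or starts in $A\cap W$. Hence $|A\cap X|\le2s$.
\end{proof}

The following lemma will bound the treewidth in both outcomes.

\begin{lemma}\label{lem:few}
Let $\pi_1,\dots,\pi_\ell$ be patterns of linkages in $G$, each with at most $p$ paths. Suppose that $\tw(G[C])\le t$ and that every vertex outside $C$ is $\pi_i$-essential for some $i$. Then $\tw(G)<\gamma\bigl((t+2)\,w(p)^\ell\bigr)$.
\end{lemma}

\begin{proof}
Otherwise $G$ has a $(t+2)w(p)^\ell$-grid model. Split it into $w(p)^2$ blocks. By Lemma~\ref{lem:cell}, one block has no $\pi_1$-essential vertex. Repeat inside that block with $\pi_2$, and so on. We end with a $(t+2)$-grid model inside $G[C]$, a contradiction.
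\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enlarge}]
Apply Lemma~\ref{lem:decompose} to $G$, $D$ and $q$.

\medskip\noindent\textbf{Case 1: We obtain a well-linked set $X\subseteq D$.}
Go once through the vertices outside $C$, and delete each one whose deletion leaves $X$ well-linked in the current graph. Let $C'$ be the set of remaining vertices. Each test consists of $4^q$ flow computations, so the total time is $\OO^*(n^3)$. Clearly (a) holds.

For each pair $X_1,X_2\subseteq X$, fix in $G[C']$ a linkage of $\lceil\min\{|X_1|,|X_2|\}/2\rceil$ paths from $X_1$ to $X_2$. If $v\in C'\setminus C$, then some pair has no such linkage in $G[C']\setminus v$. So $v$ is essential for the pattern of the linkage fixed for that pair. Lemma~\ref{lem:few} now bounds $\tw(G[C'])$.

\medskip\noindent\textbf{Case 2: We obtain a set $Y\supseteq D$ whose torso has treewidth less than $2q$.}
Let $U$ be a component of $G\setminus Y$. Since $N(U)$ is a clique of the torso, $|N(U)|\le2q$. Start with $G_U=G[U\cup N(U)]$. Go once through $U\setminus C$, and delete each vertex whose deletion leaves $\folio(G_U,N(U))$ unchanged. Do this for every component, and let $C'\supseteq C\cup Y$ be the set of remaining vertices. This takes $\OO(n)$ calls to Proposition~\ref{prop:folio}, hence time $\OO^*(n^4)$. Lemma~\ref{lem:replace}, applied to one component at a time, shows that a subset of $Y$ is a solution for $G[C']$ if and only if it is one for $G$. This gives (b).

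For each member of $\folio(G_U,N(U))$, fix a subdivision witnessing it in the final graph $G_U$. Deleting a remaining vertex $v\in U\setminus C$ would remove some member from the folio. By Observation~\ref{obs:subdivision}, $v$ is essential in $G_U$ for the pattern of the subdivision fixed for that member. The other vertices of $G_U$ lie in $(C\cap U)\cup N(U)$, which induces a graph of treewidth less than $4q$. So Lemma~\ref{lem:few} bounds $\tw(G_U)$.

Finally, add $N(U)$ to all bags of an optimal tree decomposition of $G_U$, and attach this decomposition to a bag containing $N(U)$ in a decomposition of the torso. Doing so for every $U$ gives a tree decomposition of $G[C']$ of bounded width.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion and Future Directions}\label{sec:conclusion}

We have reduced \TMD\ to $\OO^*(n)$ rooted topological minor tests, together with flow computations and model checking on graphs of bounded treewidth. The argument does not give the cubic running time of~\cite{SSSTV24}, or the explicit bounds for graphs of bounded genus in~\cite{FLPSZ20}. It is natural to ask whether a number of tests bounded in terms of $k$ and $h$ would suffice. It would also be interesting to determine the true growth of $q(k,h)$ in Theorem~\ref{thm:structure}, which we have made no attempt to optimize.

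\end{document}
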